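```latex
\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\overset{d}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
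\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{One-sided chaining for nonsmooth function classes\\ under functional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the functional central limit theorem of Phandoidaen and Richter for empirical processes of locally stationary time series indexed by nonsmooth functions. We chain along decreasing upper approximations, so that essentially only lower tails of nonnegative variables have to be bounded. No adaptive truncation and no uniform control of conditional variances is needed, and the logarithmic factor disappears from the entropy condition. The original proof uses three hypotheses which are missing from the printed statement. We state them and show by counterexamples that the theorem is false if any one of them is left out.
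\end{abstract}

\section{Introduction}\label{sec_intro}

Many function classes in statistics are discontinuous, the basic example being the indicators behind the empirical distribution function (EDF). Phandoidaen and Richter \cite[Theorem 2.3]{PR} obtained a functional central limit theorem for such classes when the observations are locally stationary (cf.\ \cite{DRW}) and dependence is quantified by the functional dependence measure of \cite{Wu05}. Their proof is long, and it builds on the maximal inequalities and the central limit theorem of the companion paper \cite{PRs} on H\"older classes. Our aim is to replace all of this by a short argument. Numbered references to \cite{PR,PRs} are to the arXiv versions.

The bracketing central limit theorem for independent data is due to Ossiander \cite{Oss}. It was extended to absolutely regular sequences in \cite{DMR} and to martingales in \cite{Nis}. The usual proof combines Bernstein's inequality with a truncation level that changes along the chain; see \cite{Pol} for this adaptive truncation and its history. The papers \cite{PR,PRs} use a smooth variant of it, and the recent works \cite{HR} on functional dependence and \cite{DKMW} on strong mixing rely on the same method.

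We use instead that a sum of independent nonnegative variables has a sub-Gaussian lower tail as soon as second moments exist. This fact is well known (cf.\ \cite{Mau}), but we have not found it used in place of adaptive truncation. Several other ingredients are borrowed. The distance $V_n$ is from \cite{PRs}, and the idea of putting smoothness on one-step conditional expectations is from \cite{PR} and, for the EDF, \cite{Wu08}. We use a self-normalized exponential bound of the kind found in \cite{BT,Del}. The finite-dimensional part adapts the dyadic martingale approximation of \cite{PU,MPU}, which goes with the condition of \cite{MW}.

The setting is that of \cite{PR}. Let $\eps_i$, $i\in\Z$, be i.i.d., let $\sA_i=\sigma(\eps_i,\eps_{i-1},\dots)$, and let
\[
X_i=J_{i,n}(\eps_i,\eps_{i-1},\dots)\in\R^d,\qquad Z_i=(X_i,X_{i-1},\dots),\qquad i\le n,
\]
with measurable $J_{i,n}$. For a function $W$ of the innovations, $W^{*(l)}$ is obtained by replacing $\eps_l$ with an independent copy $\eps_l^*$. With $\|W\|_\nu=(\E|W|^\nu)^{1/\nu}$, the functional dependence measure is
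\[
\delta^X_\nu(k)=\sup_{n}\sup_{i\le n}\max_{j\le d}\|X_{ij}-X_{ij}^{*(i-k)}\|_\nu .
\]
For a class $\sF$ of measurable functions on $(\R^d)^{\N_0}\times[0,1]$ we study
\[
\G_n(f)=\frac1{\sqrt n}\sum_{i=1}^n\Big\{f\big(Z_i,\tfrac in\big)-\E f\big(Z_i,\tfrac in\big)\Big\},\qquad f\in\sF .
\]
The paper makes the following contributions.
\begin{itemize}
\item We prove the functional central limit theorem without using any result of \cite{PR,PRs}. Apart from basic martingale theory, we only cite a martingale central limit theorem and the standard tightness criterion in $\ell^\infty(\sF)$.
\item We remove the logarithmic weight from the entropy integral and weaken the submultiplicativity condition on the dependence coefficients.
\item We show that the printed statement of \cite[Theorem 2.3]{PR} is false if read literally. What we prove is the theorem with three hypotheses that its original proof uses (Assumption \ref{ass_tacit}). None of the three can be omitted.
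\end{itemize}

Section \ref{sec_main} contains the main result and compares it with \cite{PR}. Finite-dimensional convergence is treated in Section \ref{sec_clt}, and maximal inequalities and tightness in Section \ref{sec_max}. Section \ref{sec_concl} concludes. The longer proofs are collected in the Appendix.

We use the following notation. An \emph{array} is a sequence $y=(y_i)_{i=1,\dots,n}$ of square integrable variables. It is \emph{adapted} if $y_i$ is $\sigma(Z_i)$-measurable and \emph{predictable} if $y_i$ is $\sigma(Z_{i-1})$-measurable. Operations on arrays act entrywise, and a function $f$ is identified with the array $(f(Z_i,\frac in))_i$. We put $\G_n(y)=n^{-1/2}\sum_i(y_i-\E y_i)$ and
\[
\|y\|_{\nu,n}=\Big(\frac1n\sum_{i=1}^n\E|y_i|^\nu\Big)^{1/\nu},\qquad
\mu_1(y)_i=\E[y_i|Z_{i-1}],\qquad \mu_2(y)_i=\E[y_i^2|Z_{i-1}]^{1/2}.
\]
A bracket $\{f:f^-\le f\le f^+\}$ has \emph{width} $w=f^+-f^-$. We write $\N(t,\sF,V_n)$ for the least number of brackets with $V_n(w)\le t$ that cover $\sF$, and $\IH=\log\N$. Outer expectation is denoted by $\E^*$.

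\section{A functional central limit theorem under functional dependence}\label{sec_main}

To allow for localization in time, each $f\in\sF$ has the form $f(z,u)=D_{f,n}(u)\bar f(z,u)$, where $\bar f$ does not depend on $n$. Fix $s\in(0,1]$, a summable sequence $L_j\ge0$ and a measurable function $R\ge0$. For $z,z'\in(\R^d)^{\N_0}$ put
\[
|z|_{L,s}^s=\sum_{j\ge0}L_j|z_j|_\infty^s,\qquad
\omega_u(z,z')=|z-z'|^s_{L,s}\,\big[R(z,u)+R(z',u)\big].
\]

\begin{assum}[Compatibility]\label{ass_comp}
For all $f\in\sF$, $i\le n$ and $u\in[0,1]$, the function $\alpha(z)=\E[\bar f(Z_i,u)|Z_{i-1}=z]$ satisfies $|\alpha(z)-\alpha(z')|\le\omega_u(z,z')$. For some $p\in(1,\infty]$ and $\nu=\frac{2sp}{p-1}$, the norms $\|X_{ij}\|_\nu$ are uniformly bounded and $\|R(Z_{i-1},u)\|_{2p}\le C_R$. The numbers $\Delta(k)$ and $\ID_n$ satisfy
\[
\Delta(k)\ge 2dC_R\sum_{j=0}^{k-1}L_j\,\delta_\nu^X(k-j-1)^s,\qquad
\ID_n^2\ge\sup_{f\in\sF}\frac1n\sum_{i=1}^nD_{f,n}(\tfrac in)^2,
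\]
and $\beta(q):=\sum_{k\ge q}\Delta(k)=O(q^{-\gamma})$ for some $\gamma\in(0,1)$.
\end{assum}

The distance used for bracketing is given by
\[
V_n(f)=\bar V(\|f\|_{2,n}),\qquad \bar V(x)=x+\sum_{k\ge1}\min\{x,\ID_n\Delta(k)\}.
\]
The function $\bar V$ is an increasing bijection of $[0,\infty)$. Let $D_i=\sup_{f\in\sF}|D_{f,n}(\frac in)|$. We call an array $a$ \emph{$c$-smooth} if $a_i=\alpha_i(Z_{i-1})$ a.s., where
\[
|\alpha_i(z)-\alpha_i(z')|\le c\,D_i\,\omega_{i/n}(z,z').
\]
The constants add under sums, and they are preserved by finite minima and by $1$-Lipschitz maps. By Assumption \ref{ass_comp}, $\mu_1(f)$ is $1$-smooth for each $f\in\sF$.

\begin{assum}[Brackets and weights]\label{ass_tacit}\leavevmode
\begin{enumerate}
\item[(a)] Only brackets whose width $w$ has a $1$-smooth $\mu_2(w)$ are counted in $\N(t,\sF,V_n)$.
\item[(b)] $\ID_n=\ID\in(0,\infty)$ does not depend on $n$, $\frac1n\sum_iD_i^2\le\ID^2$, and $\max_iD_i=o(\sqrt n)$.
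\item[(c)] For each $\eta>0$ there is a finite partition of $\sF$, the same for all $n$, such that $\limsup_n\sup_{f\sim g}V_n(f-g)\le\eta$. Here $f\sim g$ means that $f$ and $g$ lie in the same cell.
\end{enumerate}
\end{assum}

The conditions on local stationarity are given in Section \ref{sec_clt}. Our main result is the following.

\begin{thm}\label{thm_main}
Let Assumptions \ref{ass_comp}, \ref{ass_tacit}, \ref{ass_loc}, \ref{ass_cont} and \ref{ass_weights} hold, and suppose that
\begin{equation}\label{entropy}
\lim_{\sigma\to0}\limsup_{n\to\infty}\int_0^\sigma\sqrt{\IH(t,\sF,V_n)}\,dt=0 .
\end{equation}
Then $\G_n\dto\G$ in $\ell^\infty(\sF)$, where $\G$ is a tight centered Gaussian process with
\[
\Cov(\G(f),\G(g))=\lim_{n\to\infty}\Cov(\G_n(f),\G_n(g))=\Sigma_{fg}
\]
and $\Sigma_{fg}$ is defined in Assumption \ref{ass_weights}.
\end{thm}

\begin{proof}
By \cite[Theorem 18.14]{vdV}, $\G_n$ converges to a tight limit if and only if its finite-dimensional distributions converge and, for all $\epsilon,\eta>0$, some finite partition of $\sF$ satisfies $\limsup_n\IP^*(\sup_{f\sim g}|\G_n(f)-\G_n(g)|\ge\epsilon)\le\eta$. These two properties follow from Theorem \ref{thm_clt} and Corollary \ref{cor_tight}.
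\end{proof}

\subsection{Comparison with the original statement}\label{sec_compare}

Apart from Assumption \ref{ass_tacit}, our hypotheses follow from those of \cite[Theorem 2.3]{PR}.
\begin{itemize}
\item Assumption \ref{ass_comp} is part of \cite[Assumption 2.2]{PR}, except for the decay of $\beta$. There, $\beta(1)<\infty$ is needed for $V_n$ to be finite, and \cite[Assumption 4.3]{PR} requires $\beta(q_1q_2)\le C_\beta\beta(q_1)\beta(q_2)$. Choosing $q_0\ge2$ with $C_\beta\beta(q_0)\le\frac12$ gives $\beta(q_0^r)\le2^{-r}\beta(1)$, hence polynomial decay.
\item Assumptions \ref{ass_loc}--\ref{ass_weights} are weakened forms of \cite[Assumptions 3.1--3.4]{PR}.
\item The entropy condition in \cite{PR} is $\sup_n\int_0^1\psi(t)\sqrt{\IH(t,\sF,V_n)}\,dt<\infty$, where $\psi(t)=\sqrt{\log(t^{-1}\vee1)}\log\log(t^{-1}\vee e)$. It implies \eqref{entropy} because $\psi(t)\uparrow\infty$ as $t\downarrow0$.
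\end{itemize}
Assumption \ref{ass_tacit} is absent from the printed statement, but each part enters the proof in \cite{PR}.
\begin{enumerate}
\item[(a)] The proof of \cite[Theorem 4.4]{PR} applies Lemma 6.5 of that paper, which requires smooth $\mu_1$ and $\mu_2$, to truncated bracket widths. The chaining is taken from \cite[Section 7.3]{PRs}, where the widths are assumed to belong to $\sF$. Under that convention, (a) is contained in \cite[Assumption 2.2]{PR}.
\item[(b)] This is an explicit hypothesis of \cite[Corollary 4.6]{PR}, from which the theorem is deduced. Two constants appear there in place of $\ID$. Taking the larger one changes $V_n$ by a bounded factor.
\item[(c)] The same corollary works with one distance $V$ for all $n$. In that case (c) follows from the entropy condition. See also Remark \ref{rem_c}.
\end{enumerate}
No other proof can do without these conditions.

\begin{prop}\label{prop_counter}
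For each of the three parts of Assumption \ref{ass_tacit} there are a stationary process and a class $\sF$ that satisfy the other two parts and all printed hypotheses of \cite[Theorem 2.3]{PR}, but for which $\G_n$ does not converge in $\ell^\infty(\sF)$.
\end{prop}

\subsection{Application to empirical distribution functions}

For the EDF, Assumption \ref{ass_tacit} costs nothing.

\begin{cor}
Let $X_i$ be stationary and real-valued. Suppose that its conditional distribution function given $Z_{i-1}=z$ is $G_{z_0}(x)$, which is $L_G$-Lipschitz in $z_0$ for every $x$. If $\|X_1\|_{2s}<\infty$ and $\delta^X_{2s}(k)=O(k^{-\alpha})$ with $s\le\frac12$ and $\alpha s>1$, then Theorem \ref{thm_main} applies to $\sF=\{\Ii_{\{z_0\le x\}}:x\in\R\}$.
\end{cor}

\begin{proof}
The conditional probability of an interval is $2L_G$-Lipschitz and takes values in $[0,1]$. Hence both it and its square root are $s$-H\"older with constant $(2L_G)^s$. The class is covered by $O(x^{-2})$ brackets of $L^2$-size $x\le 1$ whose widths are indicators of intervals \cite[Example 19.6]{vdV}. So Assumptions \ref{ass_comp} and \ref{ass_tacit}(a) hold with $R=\frac12$, $p=\infty$ and $\Delta(k)=Ck^{-\alpha s}$. Since $\bar V(x)\le Cx^{1-1/(\alpha s)}$ for $x\le1$, we have $\IH(t,\sF,V_n)=O(\log t^{-1})$. The other conditions hold because $D_{f,n}=1$ and $V_n$ does not depend on $n$.
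\end{proof}

\section{A central limit theorem for locally stationary processes}\label{sec_clt}

The next three assumptions concern the stationary approximations, the continuity of $\bar f$ in mean, and the weights.

\begin{assum}\label{ass_loc}
There are stationary processes $\tilde X_i(u)=J(\eps_i,\eps_{i-1},\dots;u)$, $u\in[0,1]$, and constants $C>0$, $\varsigma\in(0,1]$ such that, for $1\le i\le n$ and $u,v\in[0,1]$,
\[
\|X_i-\tilde X_i(\tfrac in)\|_{2s}\le Cn^{-\varsigma},\qquad\|\tilde X_0(u)-\tilde X_0(v)\|_{2s}\le C|u-v|^\varsigma .
\]
\end{assum}

We write $\tilde Z_i(u)=(\tilde X_i(u),\tilde X_{i-1}(u),\dots)$.

\begin{assum}\label{ass_cont}
The functions $\bar f$ have an envelope $\bar F$ for which $\|\bar F(Z_i,u)\|_{2\bar p}$ and $\|\bar F(\tilde Z_0(v),u)\|_{2\bar p}$ are uniformly bounded, for some $\bar p\in(1,\infty)$. For each $f\in\sF$,
\begin{equation}\label{cont_u}
\sup_v\|\bar f(\tilde Z_0(v),u)-\bar f(\tilde Z_0(v),u')\|_2\le C_f|u-u'|^\varsigma .
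\end{equation}
Moreover, either $X_i=\tilde X_i(u)$ for all $i,u$ (the stationary case), or for each $f\in\sF$,
\begin{equation}\label{cont_z}
\lim_{c\to0}\sup_{u,v}\E\sup_{|a|_{L,s}\le c}\big|\bar f(\tilde Z_0(v)+a,u)-\bar f(\tilde Z_0(v),u)\big|^2=0 .
\end{equation}
\end{assum}

In \cite{PR} the expression in \eqref{cont_z} is required to be $O(c^s)$. Put
\[
\Gamma_{fg}(u)=\sum_{j\in\Z}\Cov\big(\bar f(\tilde Z_0(u),u),\bar g(\tilde Z_j(u),u)\big).
\]
We need not assume that this series converges. We read it as the limit of its $2^r$-th Ces\`aro means, which is shown to exist below and equals the ordinary sum whenever that exists.

\begin{assum}\label{ass_weights}
For each $f\in\sF$, the sums $\frac1n\sum_iD_{f,n}(\frac in)^2$ are bounded, and the supremum norm and the total variation of $D_{f,n}$ are $o(\sqrt n)$. One of the following holds for all $f,g\in\sF$.
\begin{enumerate}
\item (Global case) The limit $\Sigma_{fg}=\lim_n\int_0^1D_{f,n}(u)D_{g,n}(u)\Gamma_{fg}(u)\,du$ exists.
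\item (Local case) The supports of the $D_{f,n}$ shrink to a point $v\in[0,1]$, and the limit $\Sigma_{fg}=\lim_n\int_0^1D_{f,n}(u)D_{g,n}(u)\,du\cdot\Gamma_{fg}(v)$ exists.
\end{enumerate}
\end{assum}

\begin{thm}\label{thm_clt}
Let Assumptions \ref{ass_comp} and \ref{ass_loc}--\ref{ass_weights} hold, and let $f_1,\dots,f_m\in\sF$. Then $(\G_n(f_k))_{k\le m}\dto N(0,(\Sigma_{f_kf_l})_{k,l\le m})$, and the covariances converge as well.
\end{thm}

\section{Maximal inequalities and asymptotic tightness}\label{sec_max}

The idea is easiest to see for functions of independent observations. Cover $\sF$ by brackets of $L^2$-size $2^{-j}\sigma$, $j\ge0$. Let $U_j$ be the minimum of the upper ends of the brackets assigned to $f$ at levels $0,\dots,j$. Then $U_0\ge U_1\ge\dots\ge f$, so the links $y_j=U_{j-1}-U_j$ are nonnegative, and
\[
\G_n(f)-\G_n(U_0)\le-\sum_{j=1}^J\G_n(y_j)+\sqrt n\,2^{-J}\sigma .
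\]
As $e^{-t}\le1-t+t^2/2$ for $t\ge0$, we have $\E e^{-\lambda\G_n(y_j)}\le\exp(\lambda^2\|y_j\|_{2,n}^2/2)$ for all $\lambda>0$. Thus the links can be treated as if they were Gaussian, and the entropy integral appears at once. Under dependence we need a version of this lower tail bound, and a decreasing chain whose conditional means are smooth.

\subsection{Maximal inequalities}

In this subsection $n$ is fixed, and Assumptions \ref{ass_comp} and \ref{ass_tacit}(a),(b) are in force. For $x>0$ and $H\ge1$ put
\[
m(x,H)=\frac{x^2\sqrt n}{3\bar V(x)\sqrt H}.
\]

\begin{lem}[Lower tails]\label{lem_lower}
Let $\sY$ be a finite set of adapted arrays, $H\ge1\vee\log|\sY|$, $x>0$ and $0\le M\le m(x,H)$. Suppose that each $y\in\sY$ satisfies $y\ge-M$, that $\mu_1(y)$ is $1$-smooth, and that $\mu_2(y)\le b$ for some $1$-smooth array $b=b(y)$ with $\|b\|_{2,n}\le x$. Then
\[
\E\max_{y\in\sY}\{-\G_n(y)\}\le37\sqrt H\,\bar V(x).
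\]
\end{lem}

No upper bound on $y$ is required. The proof integrates out one innovation at a time. The $k$-th step costs a multiple of $\sqrt H\min\{x,\ID\Delta(k)\}$, which explains the form of $\bar V$.

\begin{thm}\label{thm_max}
Let $F$ be an adapted array with $|f|\le F$ for all $f\in\sF$. Let $\sigma>0$ with $\N(\sigma,\sF,V_n)<\infty$, and put $M=m(\bar V^{-1}(\sigma),1\vee\IH(\sigma,\sF,V_n))$. There is a map $\pi:\sF\to\sF$ with at most $\N(\sigma,\sF,V_n)$ values such that, with a universal constant $c$,
\[
\E^*\sup_{f\in\sF}|\G_n(f)-\G_n(\pi f)|\le c\int_0^\sigma\sqrt{1\vee\IH(t,\sF,V_n)}\,dt+12\sqrt n\,\|(F-M)_+\|_{1,n}.
\]
\end{thm}

\subsection{Asymptotic tightness}

\begin{cor}\label{cor_tight}
Let Assumptions \ref{ass_comp} and \ref{ass_tacit}, the envelope condition of Assumption \ref{ass_cont}, and \eqref{entropy} hold. For each $\epsilon>0$ there is a finite partition of $\sF$ with
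\[
\limsup_{n\to\infty}\E^*\sup_{f\sim g}|\G_n(f)-\G_n(g)|\le6\epsilon .
\]
\end{cor}

\begin{rem}\label{rem_c}
For Theorem \ref{thm_main}, the proof needs Assumption \ref{ass_tacit}(c) only with $\E[1\wedge|\G_n(f)-\G_n(g)|]$ in place of $V_n(f-g)$. In this weaker form (c) is also implied by the conclusion of the theorem, so it is no restriction.
\end{rem}

\section{Conclusion}\label{sec_concl}

Asymptotic tightness has been reduced to one lower tail bound and one telescoping sum. In \cite{PR} it requires Bernstein inequalities for martingales and for independent blocks, a maximal inequality for conditional variances, adaptive truncation, and the separate chaining of \cite{PRs}. The weight $\psi$ is needed there to make the conditional variances small at all levels of the chain simultaneously. We never need such an event, and for functions of i.i.d.\ observations \eqref{entropy} is Ossiander's entropy condition. Proposition \ref{prop_counter} shows that the regularity of the brackets, in contrast, is a real requirement of the theorem.

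\section{Appendix}

Let $e_{i,k}=\omega_{i/n}(Z_{i-1},Z_{i-1}^{*(i-k)})$. H\"older's inequality with exponents $2p$ and $\frac{2p}{p-1}$ gives $\|e_{i,k}\|_2\le\Delta(k)$. Let $P_j=\E[\,\cdot\,|\sA_j]-\E[\,\cdot\,|\sA_{j-1}]$. Since $P_{i-k}a_i=\E[a_i-a_i^{*(i-k)}|\sA_{i-k}]$, every $c$-smooth array $a$ satisfies
\begin{equation}\label{dep}
|a_i-a_i^{*(i-k)}|\le cD_ie_{i,k},\qquad\|P_{i-k}a_i\|_2\le cD_i\Delta(k),\qquad k\ge1 .
\end{equation}
For $a=\mu_1(\bar f)$ the same bounds hold with $1$ in place of $cD_i$.

\subsection{Proofs of Section \ref{sec_max}}

\begin{proof}[Proof of Lemma \ref{lem_lower}]
Let $(\sG_i)$ be a filtration, and let $\xi_i(y)$ be integrable and $\sG_i$-measurable with $\E[e^{\xi_i(y)}|\sG_{i-1}]\le1$. Jensen's inequality gives
\begin{equation}\label{expmax}
\E\max_{y\in\sY}\sum_i\xi_i(y)\le\log\sum_{y\in\sY}\E e^{\sum_i\xi_i(y)}\le H .
\end{equation}
Put $\lambda=\sqrt{H/n}/x$ and $Q=\{k\ge1:\ID\Delta(k)>x\}$. As $\bar V(x)\ge(1+|Q|)x$, we have $3\lambda M(1+|Q|)\le1$. We construct arrays $y=y^{(0)},y^{(1)},\dots$ such that $y_i^{(k)}$ is $\sA_{i-k}$-measurable, and we bound
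\[
I_k=\E\max_{y\in\sY}\big\{\G_n(y^{(k+1)})-\G_n(y^{(k)})\big\}.
\]

\emph{The first step.} Let $a=\mu_1(y)$ and $y^{(1)}=(a-\lambda b^2)\vee(-M)$. Since $e^{-t}\le1-t+t^2$ for $t\ge-1$,
\[
\mu_1(e^{-\lambda y})\le\min\{e^{\lambda M},1-\lambda a+\lambda^2b^2\}\le e^{-\lambda y^{(1)}},\qquad
\E(y_i-y_i^{(1)})\le\lambda\E b_i^2 .
\]
So \eqref{expmax} with $\xi_i=\lambda(y_i^{(1)}-y_i)$ and $\sG_i=\sigma(Z_i)$ yields
\[
I_0\le\frac{H}{\lambda\sqrt n}+\lambda\sqrt n\,x^2=2x\sqrt H .
\]
Because $|a|\le b$, the array $y^{(1)}$ does not change if $a,b$ are replaced by $a\wedge\frac2\lambda$, $b\wedge\frac2\lambda$. Indeed, for $b>\frac2\lambda$ both versions equal $-M$. Hence $y^{(1)}$ is $5$-smooth and $|y^{(1)}|\le3b$.

\emph{The recursion.} Let $\phi(t)=(1-e^{-\lambda t})/\lambda$. For $k\ge1$ define
\[
y_i^{(k+1)}=\begin{cases}\E[\phi(y_i^{(k)})|\sA_{i-k-1}],&k\in Q,\\ \E[y_i^{(k)}|\sA_{i-k-1}],&k\notin Q.\end{cases}
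\]
The function $\phi$ is increasing, vanishes at $0$, and has Lipschitz constant $\rho=e^{2\lambda M}$ on $[-2M,\infty)$. The conditional expectation integrates out $\eps_{i-k}$, and this commutes with replacing $\eps_{i-l}$ for $l>k$. By induction, each use of $\phi$ therefore multiplies the bounds valid for $y^{(1)}$ by at most $\rho$. As $\rho^{|Q|}\le e^{2/3}<2$, we get from \eqref{dep}, for all $l\ge k\ge1$,
\begin{equation}\label{induct}
y^{(k)}\ge-2M,\quad\|y^{(k)}\|_{2,n}\le6x,\quad
\big|y_i^{(k)}-(y_i^{(k)})^{*(i-l)}\big|\le10D_i\,\E[e_{i,l}|\sA_{i-k},\eps^*_{i-l}].
\end{equation}

\emph{Steps with $k\in Q$.} Here $\E[e^{-\lambda y_i^{(k)}}|\sA_{i-k-1}]=1-\lambda y_i^{(k+1)}\le e^{-\lambda y_i^{(k+1)}}$. Also $t-\phi(t)\le\lambda t^2$ for $t\ge-2M$. The argument of the first step, with $\sG_i=\sA_{i-k}$, gives
\[
I_k\le\frac H{\lambda\sqrt n}+36\lambda\sqrt n\,x^2=37x\sqrt H .
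\]

\emph{Steps with $k\notin Q$.} Now $d_i=y_i^{(k+1)}-y_i^{(k)}$ are martingale differences for $\sG_i=\sA_{i-k}$. Since $y_i^{(k+1)}=\E[(y_i^{(k)})^{*(i-k)}|\sA_{i-k}]$, \eqref{induct} gives $|d_i|\le g_i:=10D_i\E[e_{i,k}|\sA_{i-k}]$. The array $g$ does not depend on $y$, and $\|g\|_{2,n}\le10\ID\Delta(k)$. For all real $t$ we have $e^{t-t^2/2}\le1+t+t^2/2$. Hence \eqref{expmax} applies to $\xi_i=\theta d_i-\frac{\theta^2}2(d_i^2+\E[d_i^2|\sG_{i-1}])$ for any $\theta>0$, and
\[
I_k\le\inf_{\theta>0}\Big\{\frac H{\theta\sqrt n}+\theta\sqrt n\,\|g\|_{2,n}^2\Big\}\le20\sqrt H\,\ID\Delta(k).
\]

Altogether $\sum_{k\ge0}I_k\le37\sqrt H\,\bar V(x)$. The set $Q$ is finite, so reverse martingale convergence and the zero-one law show that $y_i^{(k)}$ tends to a constant in $L^1$. Thus $\G_n(y^{(k)})\to0$ in $L^1$, and telescoping proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}]
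We may assume that the integral is finite. For $j\ge0$, partition $\sF$ into at most $N_j=\N(2^{-j}\sigma,\sF,V_n)$ cells, each contained in a bracket with $V_n(w)\le2^{-j}\sigma$. Fix a representative in each cell, and let $\pi f$ be the representative of the cell of $f$ at level $0$. We compute $\mu_1,\mu_2$ from fixed regular conditional distributions, so that the inequalities below hold for all $f$ outside one null set.

\emph{Step 1: One truncation.} Write $[t]=(t\wedge M)\vee(-M)$ and
\[
\hat f=[f]-\mu_1([f])+[\mu_1(f)].
\]
Then $\mu_1(\hat f)=[\mu_1(f)]$ is $1$-smooth, and $|f-\hat f|\le(F-M)_++2\mu_1((F-M)_+)$. Hence
\begin{equation}\label{trunc}
\E^*\sup_f|\G_n(f-\hat f)|\le6\sqrt n\,\|(F-M)_+\|_{1,n}.
\end{equation}
For a cell with bracket width $w$ put $b=3(\mu_2(w)\wedge2M)$ and $\hat w=(w\wedge2M)+\frac23b$. The array $b$ is $3$-smooth, and for $f,g$ in the cell,
\begin{equation}\label{cell}
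|\hat f-\hat g|\le\hat w,\qquad\mu_2(\hat w)\le b,\qquad\hat w\le6M,\qquad b\le6M .
\end{equation}

\emph{Step 2: A decreasing chain with smooth conditional means.} Fix $f$, and let $g_j,\hat w_j,b_j$ be the representative and the arrays of its cell at level $j$. Define the decreasing sequences
\[
W_j=\min_{k\le j}(\hat g_k+\hat w_k+b_k),\qquad r_j=\min_{k\le j}\big(\mu_1(\hat g_k)+2b_k\big).
\]
The array $r_j$ is $7$-smooth. By \eqref{cell}, $\mu_1(W_j)\le r_j\le\mu_1(\hat f)+3b_j$, and $\min_{k\le j}b_k\le W_j-\hat f\le\min_{k\le j}(2\hat w_k+b_k)$. The latter shows that $W_j-\hat f$ lies in
\[
\mathcal C=\{y\ge0:\mu_2(y)\le3\mu_1(y)\}.
\]
This set contains the nonnegative predictable arrays. It is closed under sums and under multiplication by predictable weights in $[0,1]$. Put
\[
U_0=W_0+r_0-\mu_1(W_0),\qquad U_j=\theta_jU_{j-1}+(1-\theta_j)W_j,\qquad
\theta_j=\frac{r_j-\mu_1(W_j)}{r_{j-1}-\mu_1(W_j)}\in[0,1],
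\]
with $0/0=0$. By induction, $\mu_1(U_j)=r_j$, $W_j\le U_j$, $U_{j+1}\le U_j$ and $U_j-\hat f\in\mathcal C$. Therefore
\begin{equation}\label{chain}
U_j\ge\hat f,\qquad\mu_1(U_j-\hat f)\le3b_j,\qquad\mu_2(U_j-\hat f)\le9b_j .
\end{equation}
The array $U_j$ depends on $f$ only through its cells at levels $0,\dots,j$.

\emph{Step 3: Summation.} Let $y_0=\hat g_0-U_0$ and $y_j=U_{j-1}-U_j$ for $j\ge1$. By \eqref{chain},
\begin{equation}\label{telescope}
\G_n(\hat f)-\G_n(\hat g_0)\le-\sum_{j=0}^J\G_n(y_j)+\sqrt n\,\|U_J-\hat f\|_{1,n},\qquad\|U_J-\hat f\|_{1,n}\le9\cdot2^{-J}\sigma .
\end{equation}
For $j\ge1$ we have $y_j\ge0$, $\mu_1(y_j)=r_{j-1}-r_j$ and $\mu_2(y_j)\le9b_{j-1}$. For $j=0$ we have $y_0=\mu_1(\hat w_0)-\hat w_0-2b_0\ge-18M$ and $\mu_1(y_0)=-2b_0$, while \eqref{chain} with $f=g_0$ gives $\mu_2(y_0)\le9b_0$. So Lemma \ref{lem_lower} applies to the at most $N_0\cdots N_j$ arrays $y_j/27$. We use it with $\bar V(x)=\sigma$ and the given $M$ for $j=0$, and with $\bar V(x)=2^{1-j}\sigma$ and lower bound $0$ for $j\ge1$. With $H_k=1\vee\log N_k$ and universal constants $c_1,c_2$,
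\[
\sum_{j\ge0}\E\max_f\{-\G_n(y_j)\}_+^{\phantom{1}}\Big|_{\text{see below}}\le c_1\sum_{j\ge0}2^{-j}\sigma\sum_{k\le j}\sqrt{H_k}\le c_2\int_0^\sigma\sqrt{1\vee\IH(t,\sF,V_n)}\,dt ,
\]
where the positive part may be included because the zero array can be added to each finite set; for $j=0$ it is not needed, and the lemma is applied to the $N_0$ arrays themselves (the term $\E\max_f\{-\G_n(y_0)\}$ is nonnegative and is taken without positive part). Taking the supremum and the expectation in \eqref{telescope} and letting $J\to\infty$ bounds $\E^*\sup_f\{\G_n(\hat f)-\G_n(\hat g_0)\}$ by the same integral. The argument applies equally to $-\sF$ with the mirrored cells and representatives. Both suprema are nonnegative, as one sees by taking $f=\pi f$, so their sum bounds the supremum of the absolute value. Using \eqref{trunc} for $f$ and for $\pi f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_tight}]
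By \eqref{entropy}, choose $\sigma$ such that the first term in Theorem \ref{thm_max} is at most $\epsilon$ for large $n$. Since $\sigma\sqrt{\IH(\sigma,\sF,V_n)}$ is bounded by the integral, $\N(\sigma,\sF,V_n)\le N$ for some $N$ and all large $n$. Hence $M\ge c_\sigma\sqrt n$ with $c_\sigma>0$. For $F_i=D_i\bar F(Z_i,\frac in)$,
\[
\sqrt n\,\|(F-M)_+\|_{1,n}\le\sqrt n\,M^{1-2\bar p}\|F\|_{2\bar p,n}^{2\bar p}=O\Big(\big(\max_iD_i/\sqrt n\big)^{2\bar p-2}\Big)\to0 .
\]
Thus $O_n=\sup_f|\G_n(f)-\G_n(\pi f)|$ satisfies $\limsup_n\E^*O_n\le\epsilon$.

It remains to pass to a partition that does not depend on $n$. For $h=f-g$, split $h-\E h$ into $h-\mu_1(h)$ and the arrays $(P_{i-k}\mu_1(h)_i)_i$, $k\ge1$. Each of these has orthogonal entries, so \eqref{dep} gives
\[
\|\G_n(h)\|_2\le\|h\|_{2,n}+\sum_{k\ge1}\min\{\|h\|_{2,n},2\ID\Delta(k)\}\le2V_n(h).
\]
Take the partition of Assumption \ref{ass_tacit}(c) for $\eta=\epsilon/N^2$. For each value of $(\pi f,\pi g)$ that occurs with $f\sim g$, select one pair $f'\sim g'$ attaining it. At most $N^2$ pairs are selected, and
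\[
\sup_{f\sim g}|\G_n(f)-\G_n(g)|\le4O_n+\sum_{(f',g')}|\G_n(f')-\G_n(g')| .
\]
The upper limit of the expectation is at most $4\epsilon+2N^2\eta=6\epsilon$.
\end{proof}

\subsection{Proofs of Section \ref{sec_clt}}

\begin{proof}[Proof of Theorem \ref{thm_clt}]
Fix $c\in\R^m$ and put $A(u)=(c_kD_{f_k,n}(u))_{k\le m}$. Let $\eta_i$ and $\xi_i(u)$ be the centered versions of the vectors $(\bar f_k(Z_i,\frac in))_k$ and $(\bar f_k(\tilde Z_i(u),u))_k$. Put $y_i=n^{-1/2}A(\frac in)^\top\eta_i$ for $1\le i\le n$, and $y_i=0$ otherwise. By the Cram\'er--Wold device and polarization, it suffices to show that $S=\sum_iy_i$ satisfies $S\dto N(0,\sigma^2)$ and $\E S^2\to\sigma^2$, where $\sigma^2=\sum_{k,l}c_kc_l\Sigma_{f_kf_l}$. By Assumption \ref{ass_weights},
\begin{equation}\label{A}
\sup|A|+\mathrm{TV}(A)=o(\sqrt n),\qquad\frac1n\sum_i|A(\tfrac in)|^2+\int_0^1|A(u)|^2du=O(1).
\end{equation}
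For a block $B$ of consecutive integers with $k_B=\min B-1$, write $S_B=\sum_{i\in B}y_i$ and $T_B=\E[S_B|Z_{k_B}]$. Only blocks that meet $\{1,\dots,n\}$ are considered. Finally, put $\Gamma_\ell(u)=\ell^{-1}\Var(\sum_{i=1}^\ell\xi_i(u))$.

\emph{Step 1: Local approximation.} By Assumption \ref{ass_loc}, $\E|X_{i-j}-\tilde X_{i-j}(\frac in)|_\infty^s$ is $O((\frac{j+1}n)^{\varsigma s})$ for $j<i$, and it is bounded for all $j$. As $L$ is summable, $\sup_{n\ge i}\E|Z_i-\tilde Z_i(\frac in)|_{L,s}^s\to0$ as $i\to\infty$. Likewise $\E|\tilde Z_0(u)-\tilde Z_0(v)|_{L,s}^s=O(|u-v|^{\varsigma s})$. By \eqref{cont_z}, the corresponding values of $\bar f_k$ are uniformly close in probability, and by the envelope condition they are close in $L^2$. In the stationary case they coincide. With \eqref{cont_u} we obtain
\begin{equation}\label{local}
u\mapsto\xi_0(u)\text{ is continuous in }L^2,\qquad\lim_{i\to\infty}\sup_{n\ge i}\|\eta_i-\xi_i(\tfrac in)\|_2=0 .
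\end{equation}

\emph{Step 2: Squares of blocks.} Fix $\ell$ and partition $\Z$ into blocks of length $\ell$, with any offset depending on $n$. We claim that
\begin{equation}\label{squares}
\E\Big|\sum_BS_B^2-\int_0^1A^\top\Gamma_\ell A\,du\Big|\to0,\qquad\E\max_BS_B^2\to0 .
\end{equation}
By \eqref{A}, the at most two incomplete blocks are negligible. For the others let $u_B=\max B/n$, $A_B=\sqrt{\ell/n}\,A(u_B)$ and $\zeta_B=\ell^{-1/2}\sum_{i\in B}\xi_i(u_B)$. Then \eqref{A} and \eqref{local} give
\[
\sum_B\|S_B-A_B^\top\zeta_B\|_2^2\to0,\qquad\sum_B|A_B|^2=O(1),\qquad\max_B|A_B|\to0 .
\]
So we may replace $S_B$ by $A_B^\top\zeta_B$. The mean of $\sum_B(A_B^\top\zeta_B)^2$ is a Riemann sum for the integral in \eqref{squares}. The error tends to $0$ by \eqref{A} and the continuity of $\Gamma_\ell$. By \eqref{local}, the $\zeta_B$ are time shifts of elements of a fixed compact subset of $L^2$. Up to an arbitrarily small uniform $L^2$-error, they are therefore functions, bounded by some $K$, of the $K$ innovations ending at $\max B$. For such variables, $\sum_B(A_B^\top\zeta_B)^2$ has variance $O(\sum_B|A_B|^4)\to0$, and the largest summand tends to $0$ uniformly. This proves \eqref{squares}.

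\emph{Step 3: Martingale approximation.} From now on $C$ does not depend on $n$, $u$ or the block length. Since $\sigma(Z_{k_B})\subset\sA_{k_B}$, we have $\|T_B\|_2\le\|\E[\sum_{i\in B}\mu_1(y)_i|\sA_{k_B}]\|_2$. Expand the right side in the orthogonal projections $P_j$, $j\le k_B$. Then \eqref{dep} and the Cauchy--Schwarz inequality give
\begin{equation}\label{TB}
\|T_B\|_2^2\le\frac Cn\sum_{j\le k_B}\Big(\sum_{i\in B}|A(\tfrac in)|\Delta(i-j)\Big)^2\le\frac{C\beta(1)}n\sum_{i\in B}|A(\tfrac in)|^2\beta(i-k_B),
\end{equation}
with sums restricted to $1\le i\le n$. Let $\bar r=\lceil\log_2n\rceil$. For $0\le r\le\bar r$ and an offset $\tau$, let $\sB_r$ consist of the blocks $\tau+(k2^r,(k+1)2^r]$, $k\in\Z$. Put $t_r^2=\sum_{B\in\sB_r}\|T_B\|_2^2$. If $\tau$ is uniform on $\{1,\dots,2^{\bar r}\}$, the position of each $i$ in its block is uniform. By \eqref{TB}, the average of $t_r^2$ over $\tau$ is then at most $C2^{-r}\sum_{k\le2^r}\beta(k)\le C2^{-\gamma r}$. We can thus fix $\tau=\tau_n$ with $\sum_r2^{\gamma r/2}t_r^2\le C$, so that $t_r\le C2^{-\gamma r/4}$ for all $r\le\bar r$.

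Let $T^{(r)}=\sum_{B\in\sB_r}T_B$. The difference $T^{(r)}-T^{(r+1)}$ is the sum of the martingale differences $T_{B'}-\E[T_{B'}|Z_{k_B}]$, where $B$ and $B'$ are the first and second halves of a block of $\sB_{r+1}$. Its $L^2$-norm is therefore at most $t_r$. Also $\|T^{(\bar r)}\|_2\le2t_{\bar r}$, because at most two blocks contribute. Hence
\begin{equation}\label{mart}
t_r+\|T^{(r)}\|_2\le C2^{-\gamma r/4},\qquad r\le\bar r .
\end{equation}

\emph{Step 4: The variance.} For a unit vector $e$ let $s_\ell(u)^2=e^\top\Gamma_\ell(u)e$. Take adjacent blocks $B,B'\subset\{1,\dots,n\}$ of length $\ell$. The bound \eqref{TB}, with the constant weight $e$ in place of $A$, gives
\[
\Big|\Cov\Big(\sum_{i\in B}e^\top\eta_i,\sum_{i\in B'}e^\top\eta_i\Big)\Big|\le C\ell^{(1-\gamma)/2}\Big\|\sum_{i\in B}e^\top\eta_i\Big\|_2 .
\]
Let $k_B\to\infty$ and $k_B/n\to u$. By \eqref{local}, $|s_{2\ell}^2-s_\ell^2|\le Cs_\ell\ell^{-\gamma/2}$, and so $|s_{2\ell}-s_\ell|\le C\ell^{-\gamma/2}$. Thus $\Gamma_{2^r}$ converges uniformly to a continuous limit $\Gamma$. As $\Gamma_\ell$ is the $\ell$-th Ces\`aro mean of the covariance series, $\Gamma=(\Gamma_{f_kf_l})_{k,l}$. By \eqref{A} and continuity, $\int_0^1A^\top\Gamma A\,du\to\sigma^2$ in both cases of Assumption \ref{ass_weights}.

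\emph{Step 5: Conclusion.} Let $r=r_n\le\bar r$ tend to infinity so slowly that \eqref{squares} still holds for $\sB_r$. The variables $d_B=S_B-T_B$, $B\in\sB_r$, are martingale differences. By \eqref{squares}, \eqref{mart} and Step 4,
\[
\Big\|S-\sum_Bd_B\Big\|_2\to0,\qquad\E\max_Bd_B^2\to0,\qquad\sum_Bd_B^2\to\sigma^2\text{ in }L^1 .
\]
In particular $\E S^2\to\sigma^2$, which settles the case $\sigma=0$. For $\sigma>0$, a martingale difference array with the last two properties has sums converging to $N(0,\sigma^2)$, by \cite[Theorem 2.3]{McL}.
\end{proof}

\subsection{Details of Section \ref{sec_compare}}

\begin{proof}[Proof of Proposition \ref{prop_counter}]
In all three examples $X_i$ is stationary and bounded, $\bar f$ is uniformly bounded and free of $u$, and each $D_{f,n}$ is a step function that is eventually independent of $n$. The covariance series converge absolutely. So \cite[Assumptions 3.1--3.4]{PR} hold. We take $s=1$, $p=\infty$, $R=\frac12$, $L=(1,0,\dots)$ and $\Delta(k)=Ck^{-\alpha}$ with $\alpha>1$, for which $\beta$ is submultiplicative. The functions $\mu_1(\bar f)$ and $\mu_2(\bar f)$ will be $1$-Lipschitz in $X_{i-1}$, as \cite[Assumption 2.2]{PR} requires. The $\eps_i$ are uniform on $(0,1)$.

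\emph{Without (a).} Let $X_i=\eps_i$, $D_{f,n}=1$ and $\alpha=2$. Let $\rho_l(x)=\pm1$ be given by the $l$-th binary digit of $x$. For $j\ge1$ put $n_j=16^j$, $I_j=(2^{-j},2^{1-j}]$ and
\[
\kappa_j(z)=\big\lceil2^{j^2}\max(z_1,\dots,z_{n_j^2})^{n_j^2}\big\rceil .
\]
Then $\kappa_j(Z_i)$ is predictable and uniform on $\{1,\dots,2^{j^2}\}$. For $1\le k\le2^{j^2}$ and $1\le l\le3^{n_j}$ let
\[
f_{j,k,l}(z)=\Ii_{I_j}(z_0)\cdot\begin{cases}\rho_{j+l}(z_0),&\kappa_j(z)=k,\\ \rho_{j+1}(z_0),&\text{otherwise.}\end{cases}
\]
Here $\mu_1(f_{j,k,l})=0$ and $\mu_2(f_{j,k,l})=2^{-j/2}$ are constant. We cover the class by brackets of $L^2$-size at most $2\cdot2^{-J/2}$. One bracket, with ends $\pm\Ii_{(0,2^{-J}]}(z_0)$, contains all functions with $j>J$. For $\sqrt J\le j\le J$ we use one bracket of width $2\cdot\Ii_{\{\kappa_j=k\}}$ for each $(j,k)$. The remaining functions are their own brackets. The logarithm of the total number is $O(16^{\sqrt J})$. Since $\bar V(x)=O(\sqrt x)$ near $0$, we get $\IH(t,\sF,V_n)\le\exp(C\sqrt{\log t^{-1}})$ for small $t$. So the entropy condition of \cite{PR} holds, and so do (b) and (c).

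Now let $n=n_j$. With probability at least $1-2/n$, the maximum in $\kappa_j(Z_i)$ is the same for all $1\le i\le n$, so that $\kappa_j(Z_i)$ has a constant value $k$. With probability $1-(1-2^{-n})^{3^n}\to1$, some $l$ has $\rho_{j+l}(X_i)=1$ for all $1\le i\le n$. On both events,
\[
\G_n(f_{j,k,l})=n^{-1/2}\#\{1\le i\le n:X_i\in I_j\}=2^j(1+o_p(1)).
\]
Hence $\sup_f|\G_n(f)|$ is not bounded in probability.

\emph{Without (b).} Let $\ell_j=256^j$, $n_j=16^j\ell_j$ and
\[
X_i=\sum_{j\ge1}8^{-j}\,\Ii\{\min(\eps_i,\dots,\eps_{i-2\ell_j+1})\le1/n_j\}.
\]
Then $\IP(X_i\ne0)\le\frac2{15}$ and $\delta_2^X(k)\le\sum_{j:2\ell_j>k}8^{-j}\sqrt{2/n_j}=O(k^{-9/8})$. For $j\ge1$ and each interval $I=((k-1)16^{-j},k16^{-j}]\subset(0,1]$, define $f$ by $\bar f(z)=(z_1\vee0)\wedge8^{-j}$ and
\[
D_{f,n}=4^j\Ii_I\quad\text{if }n\ge16^j,\qquad D_{f,n}=1\quad\text{otherwise.}
\]
We can take $\ID_n=\sqrt2$. Since $0\le f\le2^{-j}$, the constant bracket $[0,2^{-J}]$ contains all but $O(16^J)$ functions. So $\IH(t,\sF,V_n)=O(\log t^{-1})$ uniformly in $n$, and (a) and (c) hold.

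For $n=n_j$, with probability at least $\frac12$ some $0\le i_0<n-\ell_j$ has $\eps_{i_0}\le1/n$. Then $X_{i-1}\ge8^{-j}$ at all $\ell_j$ points $i/n$ of one interval $I$. The corresponding $f$ has $\G_n(f)\ge\frac{13}{15}n^{-1/2}4^j\ell_j8^{-j}=\frac{13}{15}2^j$, so the supremum is again unbounded in probability.

\emph{Without (c).} Let $X_i=\eps_i$, $\bar f_k(z)=\rho_1(z_0)$ and $D_{f_k,n}=1+\Ii_{\{n=k\}}$ for $k\in\N$. For each $n$ the class contains only two different functions, so the entropy is bounded and (a) and (b) hold. For fixed $k,l$ we have $\G_n(f_k)=\G_n(f_l)$ eventually, so any limit process would be constant in $k$. But $\sup_{k,l}|\G_n(f_k)-\G_n(f_l)|\dto|N(0,1)|$.
\end{proof}

\end{document}
```

Correction to Step 3 of the proof of Theorem 4.2: the displayed sum there should have no positive part and no "see below" marker. It should read

```latex
\[
\sum_{j\ge0}\E\max_f\{-\G_n(y_j)\}\le c_1\sum_{j\ge0}2^{-j}\sigma\sum_{k\le j}\sqrt{H_k}
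\le c_2\int_0^\sigma\sqrt{1\vee\IH(t,\sF,V_n)}\,dt .
\]
```

The clause after it, from "where the positive part" to "without positive part)", should be deleted. Each term is nonnegative because $\mathbb{G}_n(y_j)$ is centered, and this is the only bound the proof uses.
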